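# Hypergeometric Functions of Two Full-Rank Matrix Arguments and Likelihoods of Non-Central Matrix Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the large-dimensional behavior of the functions ${}_0F_1$, ${}_1F_1$ and ${}_2F_1$ of two $n\times n$ matrix arguments when neither argument has low rank. These functions give the eigenvalue likelihoods of non-central Wishart matrices, non-central $F$ matrices and canonical correlations. For every Jack parameter $\alpha>0$, we prove that their logarithms have complete asymptotic expansions in powers of $1/n$, starting at order $n^2$. The arguments need not be small. One spectrum is essentially arbitrary. The other fills one interval, has square-root edges, and satisfies an explicit inequality at its lower edge. The leading term is shown to exist with no regularity assumption on either spectrum. We deduce likelihood expansions and large deviation principles for signals whose rank is proportional to the dimension.

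## 1. Introduction

In James's classification [Jam64], each eigenvalue density of classical multivariate analysis is a null density times a hypergeometric function of two matrix arguments. One argument holds the sample eigenvalues and the other holds the population eigenvalues. High-dimensional inference therefore calls for the asymptotics of these functions.

Much is known when one argument has fixed rank $r$. Passemier, McKay and Chen [PMC14], extending Onatski [Ona14], reduced ${}_pF_q^{(\alpha)}$ to an $r$-fold contour integral. They used it to derive central limit theorems for linear spectral statistics (LSS) in three spiked models. Johnstone and Onatski [JO20] found the likelihood ratios for $r=1$ in all of James's cases, and raised the question of a growing number of spikes.

At full rank the logarithm has order $n^2$, and these contour integrals no longer help. For ${}_0F_0$, the leading term was predicted by Matytsin [Mat94] and established by Guionnet and Zeitouni [GZ02]; see [MM26] for its numerical evaluation. Complete expansions for small arguments and $\alpha=1$ are given in [GN15, Nov20]. The leading term of ${}_0F_1$ is due to Guionnet and Huang [GH23] and, for general Bessel functions, to Huang and McSwiggen [HM23], who list higher-order corrections as a next step. Related sums of Schur functions are treated at leading order in [GM05]. We know of no full-rank result, even at leading order, for the ${}_1F_1$ and ${}_2F_1$ functions of two arguments that arise with real data. In any case, inference requires an error $o(1)$ in the logarithm, whereas the leading term leaves an error $o(n^2)$.

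Here we obtain all orders for ${}_0F_1$, ${}_1F_1$ and ${}_2F_1$ together. The proof starts from an exact system of Dunkl equations. We show that its large-$n$ limit has exactly one solution, and that this solution is non-degenerate, by counting zeros on a complex curve. A convexity argument then starts an iteration which improves the error to any power of $n$.

Several ingredients have precedents. For ${}_0F_0$, a Riemann–Hilbert equation like our limiting problem appears formally in Migdal's work [Mig93]. Non-symmetric hypergeometric series are studied in [BF98, BR23], and operators like those in our exact equation appear in [BEF20]. Improving estimates by iterating loop equations follows the pattern of [BG13]. Obtaining concentration from convexity and a small random perturbation is a device from spin glass theory.

*Notation.* We put $k=1/\alpha$. The empirical measure of $x\in\mathbb R^n$ is $\mu_x$. We write $\mu(f)=\int f\,d\mu$ and $G_\mu(z)=\int d\mu(t)/(z-t)$. The Hilbert transform is $Hf(x)=\mathrm{p.v.}\int f(t)\,dt/(x-t)$. Ellipses are open and symmetric about $\mathbb R$. The space $\mathcal O(U)$ consists of the holomorphic functions on $U$ that are continuous on $\overline U$. Winding numbers are taken counter-clockwise.

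## 2. Large-Dimensional Expansions for Hypergeometric Functions of Two Matrix Arguments

Let $\mathbf X=\operatorname{diag}(x)$, $\mathbf Y=\operatorname{diag}(y)$ and $p\in\{0,1,2\}$. With $C_\lambda$ the Jack polynomials and $(a)_\lambda=\prod_{(i,j)\in\lambda}(a+j-1-k(i-1))$, we study
$$I_n(x,y)={}_pF_1^{(\alpha)}(a_{1:p};b;n^{2-p}\mathbf X,\mathbf Y)=\sum_\lambda c(\lambda)\frac{C_\lambda(\mathbf X)C_\lambda(\mathbf Y)}{|\lambda|!\,C_\lambda(\mathbf I_n)},\qquad c(\lambda)=n^{(2-p)|\lambda|}\frac{\prod_j(a_j)_\lambda}{(b)_\lambda}.$$

**Assumption 1.** Write $a_j=1+k(n-1)+n\mathsf a_{j,n}$ and $b=1+k(n-1)+n\mathsf b_n$. Then $\mathsf a_{j,n}\to\mathsf a_j$ and $\mathsf b_n\to\mathsf b$, where $\mathsf a_j>\mathsf b>0$. The entries of $x$ and $y$ are nonnegative and bounded. If $p=2$, then $\limsup(\max x_i)(\max y_i)<1$.

**Assumption 2.** There are probability measures $\mu_n\to\mu$ with densities
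$$\rho_n(t)=h_n(t)\sqrt{(t-x_-^n)(x_+^n-t)}.$$
The $h_n$ are uniformly Lipschitz and uniformly bounded above and below, and $[x_-^n,x_+^n]\to\Delta=[x_-,x_+]\subset(0,\infty)$. Moreover,
$$k\int\frac{x_-}{t-x_-}\,d\mu(t)<\mathsf b. \tag{1}$$
Divide the support of $\mu_n$ into consecutive intervals $J_1,\dots,J_n$ of mass $1/n$. Let $\mathcal R(M)$ be the set of $x$ whose increasing rearrangement satisfies $\operatorname{dist}(x_i,J_i)\le M|J_i|$ for all $i$. We assume $x\in\mathcal R(n^{\kappa_0})$, where $\kappa_0=10^{-7}$.

The last requirement is eigenvalue rigidity in its usual form; see, e.g., [BEK+14].

**Assumption 3.** We have $\mu_y\to\nu$, and $[\min y_i,\max y_i]$ converges to the convex hull $\Lambda=[y_-,y_+]$ of $\operatorname{supp}\nu$. For both signs, $\int(t-y_\pm)^{-2}d\nu(t)=\infty$.

Thus $\nu$ may have gaps and atoms. Its endpoints may be atoms, hard edges or square-root edges.

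We call a function of two measures *analytic at* $(\mu,\nu)$ if it is holomorphic near $(\mu,\nu)$ among the mass-one elements of $\mathcal O(U)^*\times\mathcal O(V)^*$, for some ellipses $U\supset\Delta$ and $V\supset\Lambda$. Under our assumptions, $(\mu_x,\mu_y)\to(\mu,\nu)$ in these norms.

### 2.1. New Results

**Theorem 1.** *Let $\alpha>0$, and let Assumptions 1–3 hold. There are functions $F_0,F_1,\dots$, independent of $n$ and analytic at $(\mu,\nu)$ and in the parameters, such that for every $N$,*
$$\log I_n(x,y)=\sum_{l=0}^{N-1}n^{2-l}F_l(\mu_x,\mu_y;\mathsf a_n,\mathsf b_n)+O(n^{2-N}).$$
*They are determined by (19) and (25) below. If $\alpha=1$, then $F_l=0$ for odd $l$.*

*Proof.* See Sections 4.1–4.6.

Taking $N=3$ gives $I_n$ itself up to a factor $1+O(1/n)$. Condition (1) does not involve $\mathbf Y$, so $\mathbf Y$ may be arbitrarily large within the domain of convergence.

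**Theorem 2.** *Let $\alpha>0$ and let Assumption 1 hold. If $\mu_x\to\mu$ and $\mu_y\to\nu$, with no further conditions, then $n^{-2}\log I_n(x,y)$ converges to a limit $F(\mu,\nu)$. The limit is Lipschitz in the $1$-Wasserstein distance, with a constant depending only on the parameters and the bounds in Assumption 1. It equals $F_0(\mu,\nu)$ wherever Theorem 1 applies.*

*Proof.* See Section 4.7.

**Remark 1.** We do not know whether (1) is necessary for Theorem 1. The case in which both spectra have gaps is covered by Theorem 2 only.

## 3. Likelihoods and Linear Spectral Statistics

### 3.1. Matrix Models and Eigenvalue Distributions

Take $k=1/2$ for real and $k=1$ for complex Gaussian data, and let $m_j/n\to c_j>1$. Denote by $L(x,y)$ the ratio of the joint eigenvalue density to its value at $y=0$. The formulas below are from [Jam64], and the first two labels follow [PMC14].

- *Model B: Non-central Wishart.* The matrix $\mathbf W_1$ has $m_1$ degrees of freedom, identity covariance, eigenvalues $nx_i$ and non-centrality eigenvalues $ny_i$. Then
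$$L=e^{-kn\sum y_i}\,{}_0F_1(km_1;n^2\mathbf X,k^2\mathbf Y).$$
- *Model C: Non-central $F$.* The $x_i$ are the eigenvalues of $\mathbf W_1(\mathbf W_1+\mathbf W_2)^{-1}$, where $\mathbf W_2$ is an independent central Wishart matrix with $m_2$ degrees of freedom. Then
$$L=e^{-kn\sum y_i}\,{}_1F_1(k(m_1+m_2);km_1;n\mathbf X,k\mathbf Y).$$
- *Model D: Canonical correlations.* The $x_i$ and $y_i$ are the squared sample and population canonical correlations between $n$ and $m_1$ variables, from $m=m_1+m_2$ centered observations. Then
$$L=\prod_i(1-y_i)^{km}\,{}_2F_1(km,km;km_1;\mathbf X,\mathbf Y).$$

**Remark 2.** In these models, (1) reads $-x_-G_\mu(x_-)<c_1-1$. It holds for the null limiting laws, whose equilibrium equations give $-x_-G_\mu(x_-)<(c_1-1)/2$.

In Model B it also holds for the limiting sample law under every alternative with $y_-=0$. Indeed, by [DS07], the function $(1-G_\mu)(z(1-G_\mu)-c_1+1)$ avoids $\operatorname{supp}\nu$ for $z<x_-$. It is therefore negative there, which gives $-x_-G_\mu(x_-)\le c_1-1-x_-$.

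### 3.2. Likelihood Expansions and Large Deviations

**Corollary 1.** *In Models B, C and D, under Assumptions 1–3, $\log L(x,y)$ has a complete expansion in powers of $1/n$. Suppose that $y'$ satisfies the same assumptions as $y$, and that $\sum_j|y_j'-y_j|=O(1)$. Then*
$$\log\frac{L(x,y')}{L(x,y)}=\sum_{i=1}^nf_n(x_i)+\gamma_n+O(n^{-1/2}).$$
*Here $\gamma_n$ and $f_n$ do not depend on $x$, and the $f_n$ are uniformly bounded and holomorphic near $\Delta$. The function $f_n$ depends linearly on $\sum_j(\delta_{y_j'}-\delta_{y_j})$.*

Thus the Neyman–Pearson statistic is asymptotically an LSS against a background signal of any rank, and separate spikes contribute additively to it.

**Corollary 2.** *In Models C and D, let $\mu_y\to\nu$ with $y$ bounded, and with $\limsup\max y_i<1$ in Model D. Then $\mu_x$ satisfies a large deviation principle on $[0,1]$ with speed $n^2$. Up to an additive constant, the rate function is*
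$$-k\iint\log|s-t|\,d\mu\,d\mu-k\int\big[(c_1-1)\log t+(c_2-1)\log(1-t)\big]d\mu-F(\mu,\nu'),$$
*where $\nu'$ is $\nu$ dilated by $k^{2-p}$.*

*Proof.* See Section 4.7.

## 4. Derivations of main results

Put
$$A(\tau)=\prod_j(\tau+\mathsf a_j),\qquad B(\tau)=\tau(\tau+\mathsf b),\qquad R=\frac BA,\qquad K_\omega(\tau)=\frac{R(\tau)-R(\omega)}{\tau-\omega}.$$
At finite $n$ we use the parameters $\mathsf a_{j,n},\mathsf b_n$. On $[0,\infty)$ the function $R$ increases from $0$ to $\infty$, or to $1$ if $p=2$. For $s$ in this range, $R(\omega)=s$ has two roots, $\omega_+(s)\ge0$ and $\omega_-(s)\le-\mathsf b$. They are analytic in $s$, and $A(\omega_\pm)>0$.

For a triple $e=(e^0,e^1,e^2)$ and a function $f=(f_0+f_1\tau+f_2\tau^2)/A(\tau)$, we write
$$e[f]=f_0e^0+f_1e^1+f_2e^2.$$
This applies to $f=1$, to $f=R$, and to $f=K_\omega$, for which $f_2=0$.

### 4.1. Exact equations

Let $D_i=\partial_i+k\sum_{j\ne i}(x_i-x_j)^{-1}(1-s_{ij})$ be the Dunkl operators, where $s_{ij}$ exchanges $x_i$ and $x_j$. Let $E_\eta$ be the non-symmetric Jack polynomials, and let $\eta^+$ be the partition obtained by sorting $\eta$. We use the following facts from [KS97, BF98].

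- The coefficients of $E_\eta$ are nonnegative, and $x_nD_nE_\eta=(\eta_n+k\#\{j:\eta_j<\eta_n\})E_\eta$.
- The span of $\{E_\eta:\eta^+=\lambda\}$ is invariant under permutations of the variables.
- If $\eta_n\ge1$, then $E_\eta(x)=x_nE_{(\eta_n-1,\eta_1,\dots,\eta_{n-1})}(x_n,x_1,\dots,x_{n-1})$.
- There are $b_\eta>0$ such that $\mathcal K_0=\sum b_\eta E_\eta(x)E_\eta(y)$ satisfies $D_i\mathcal K_0=y_i\mathcal K_0$ and is invariant under simultaneous permutations of $x$ and $y$.
- Averaging the terms of $\mathcal K_0$ with $\eta^+=\lambda$ over permutations of $y$ gives $C_\lambda(\mathbf X)C_\lambda(\mathbf Y)/(|\lambda|!\,C_\lambda(\mathbf I_n))$.

Define $\mathsf TE_\eta=c(\eta^+)E_\eta$, acting in $x$, and put $\mathcal K=\mathsf T\mathcal K_0$. Then $I_n=\frac1{n!}\sum_\sigma\mathcal K(x,\sigma y)$.

Let $\tau$ be the eigenvalue of $x_nD_n/n$ on $E_\eta$. Lowering $\eta_n$ by one multiplies $c(\eta^+)$ by $R(\tau)/(n\tau)$. Hence $x_n\mathsf TD_nE_\eta=R(\tau)\mathsf TE_\eta$; both sides vanish if $\eta_n=0$. By symmetry, for every $i$,
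$$R(x_iD_i/n)\,\mathcal K=x_iy_i\,\mathcal K .$$

Fix $i$. Expand each $\mathcal K(x,\sigma y)$ in the eigenfunctions $E_\eta(s_{in}x)$ of $x_iD_i/n$, and then in monomials. Dividing the nonnegative terms by $I_n$ gives a probability law. Under this law, let $\tau_i\ge0$ be the eigenvalue, let $Y_i=(\sigma y)_i$, and let $n\xi$ be the exponent of the monomial.

These laws form an exponential family in $(\log x_j)_j$. Thus $\log I_n$ is convex and symmetric in these variables. Put
$$v_i=\frac{x_i}n\partial_i\log I_n=\mathbb E\xi_i=\mathbb E\tau_i .$$
The $v_i$ are ordered like the $x_i$, and $x_i\partial_iv_i=n\operatorname{Var}\xi_i$.

If $f_i=\mathbb Ef(\tau_i,Y_i)$, then $f_i(s_{ij}x)=f_j(x)$. Applying $x_iD_i/n$ to $I_nf_i$ gives the first identity below, and the equation for $\mathcal K$ gives the second:
$$(P_nf)_i:=v_if_i+\frac{x_i}n\partial_if_i+kx_i(\mathcal D_nf)_i=\mathbb E[\tau_if(\tau_i,Y_i)],\qquad \mathbb E[R(\tau_i)\mid\sigma]=x_iY_i. \tag{2}$$
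Here $(\mathcal D_nf)_i=\frac1n\sum_{j\ne i}(f_i-f_j)/(x_i-x_j)$, extended by continuity when coordinates coincide.

*A priori bounds.* If $\Pi$ denotes averaging over $i$, then $P_n(xf)=x(P_n+k\Pi+(1-k)/n)f$. Apply this to $f_i=\mathbb EY_i$, for which $\Pi f$ is constant. For $r=1,2$ we obtain
$$\mathbb E\,\tau_i^rR(\tau_i)\le x_i(\max y)\Big(\mathbb E\tau_i^r+C+C\max_j\mathbb E\tau_j^{r-1}\Big).$$
For large $\tau$, $R(\tau)$ exceeds $(\max x)(\max y)$ by a fixed amount. Also $\tau\le C(1+\tau)R(\tau)$. Together with (2) for $f=\tau$, these facts give
$$\mathbb E\tau_i^2\le C,\qquad 0\le v_i\le Cx_i\max y,\qquad 0\le x_i(\mathcal D_nv)_i\le C. \tag{3}$$
The bound on $v_i$ implies $\mathbb Ee^{n\delta\xi_i}\le e^{Cn\delta}$ for a fixed $\delta>0$. Hence $\mathbb P(\xi_i>C+t)\le e^{-n\delta t}$.

*The closed system.* For $w$ on a fixed contour around $\Lambda$, put
$$g_i^j(w)=\mathbb E\frac{\tau_i^j}{A(\tau_i)(w-Y_i)},\qquad j=0,1,2.$$
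By (2),
$$\begin{gathered}P_ng^0=g^1,\qquad P_ng^1=g^2,\qquad g_i[R]=x_iw\,g_i[1]-x_i,\\ \frac1n\sum_ig_i[1]=G_{\mu_y}(w),\qquad\oint g_i[1]\frac{dw}{2\pi\mathrm i}=1.\end{gathered} \tag{4}$$

Finally, we replace $\tau_i$ by a bounded variable. Given $\sigma$, let $\Omega_i$ take the values $\omega_\pm=\omega_\pm(x_iY_i)$ with weights
$$c_\pm=\frac{A(\omega_\pm)}{\omega_\pm-\omega_\mp}\,\mathbb E\Big[\frac{\tau_i-\omega_\mp}{A(\tau_i)}\Bigm|\sigma\Big].$$
By (2), $(\tau_i-\omega_+)(\tau_i-\omega_-)/A(\tau_i)$ has conditional mean zero. It follows that $q(\Omega_i)/A(\Omega_i)$ and $q(\tau_i)/A(\tau_i)$ have equal conditional means for every quadratic $q$. In particular $c_++c_-=1$.

Clearly $c_+\ge0$. Also $c_-\ge0$, because $(\tau-\omega_+)(\tau-\omega_-)\ge(\tau-\omega_+)(\omega_+-\omega_-)$. We may therefore use $\Omega_i$ in place of $\tau_i$ in $g_i^j$. Note that $\mathbb E[\Omega_i/A(\Omega_i)\mid\sigma]\ge0$.

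### 4.2. Passage to the continuum

Order $x$ increasingly, and regard a vector $f$ as the step function equal to $f_i$ on $J_i$. Norms $\|\cdot\|_r$ refer to Lebesgue measure and include a supremum over the contour in $w$. For a measure $\mu$ with density $\rho$, put
$$\mathcal D_\mu f(t)=\int\frac{f(t)-f(t')}{t-t'}\,d\mu(t')=fH\rho-H(\rho f).$$
Under Assumption 2, the functions $H\rho_n$ are uniformly Hölder. So $\mathcal D_{\mu_n}$ is bounded on $L^r$ for $1<r<\infty$. After affine identification of the supports, it converges in operator norm to $\mathcal D_\mu$.

We have $|J_i|\asymp n^{-2/3}\min(i,n+1-i)^{-1/3}$. Each of the following operations maps $\mathcal R(M)$ into $\mathcal R(CM)$:

- moving every coordinate by $O(M/n)$;
- moving one coordinate to any point within $O(Mn^{-2/3})$ of the support.

Statements about $\mathcal R(Cn^\theta)$ are meant for every fixed $C$.

**Lemma 1.** *Let $x\in\mathcal R(M)$ with $M$ large, and put*
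$$Q_i(f)=\max_{0<|j-i|\le M^3}\frac{|f_i-f_j|}{n|x_i-x_j|}.$$
*For $t\in J_i$, let $\ell(t)=\log n+\log(|J_i|/\operatorname{dist}(t,\partial J_i))$. Then*
$$|(\mathcal D_nf)_i-\mathcal D_{\mu_n}f(t)|\le C\ell(t)\big(M^6Q_i(f)+M^{-1}\|f\|_\infty\big).$$

*Proof.* We use $|J_j|\le C(1+|i-j|)^{1/3}|J_i|$. If $|i-j|>M^3$ and $t'\in J_j$, then $|t-t'|\ge cM^2\max(|J_i|,|J_j|)$. So $1/(x_i-x_j)$ and $1/(t-t')$ agree up to a relative error $C/M$. This gives the second term.

The remaining indices contribute at most $2M^3Q_i$ to $\mathcal D_nf$. For these indices, $|f_i-f_j|\le CnM^4|J_i|Q_i$, and $\rho_n\le CM/(n|J_i|)$ on $J_j$. They therefore contribute at most $CM^5Q_i\,\ell(t)$ to $\mathcal D_{\mu_n}f$. ∎

Put $d_i=(\operatorname{Var}\xi_i+1/n)^{1/2}$ and $\bar d=\frac1n\sum d_i$. For $0<\theta\le1/100$, call $x$ *$\theta$-good* if $x\in\mathcal R(Cn^\theta)$ and $\bar d\le Cn^{-10\theta}$.

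**Lemma 2.** *(i) If $x$ is $\theta$-good and $j=0,1$, then $\mathcal D_ng^j-\mathcal D_{\mu_n}g^j$ and $(n^{-1}\partial_ig_i^j)_i$ are $O(n^{-\theta/7})$ in $L^3$.*

*(ii) For each $x\in\mathcal R(Cn^\theta)$ there is a $\theta$-good $x'$ with $\max_i|\log(x_i'/x_i)|\le1/n$.*

*Proof.* (i) Cauchy–Schwarz and (3) give $|\partial_ig_i^j|\le Cnd_i$.

The symmetrized Kullback–Leibler divergence between the laws at $x$ and at $s_{il}x$ is $2n(v_i-v_l)\log(x_i/x_l)$. It dominates the squared Hellinger distance, so by (3),
$$|g_i^j-g_l^j|^2\le Cn|x_i-x_l|\,|v_i-v_l| .$$
Suppose that $n|x_i-x_l|\le1$. Then the two laws differ by the tilt $e^{\delta(\xi_i-\xi_l)}$ with $\delta=n\log(x_l/x_i)=O(1)$. The tail bound on $\xi$ gives $|v_i-v_l|\le C|\delta|(d_i^2+d_l^2)$. In all cases, therefore,
$$Q_i(g^j)\le C\max_{|l-i|\le M^3}\big(d_l+|v_i-v_l|^{1/2}\big).$$

Take $M=Cn^\theta$. Since $v$ is monotone and bounded, Lemma 1 bounds both functions in $L^1(\mu_n)$ by
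$$C\log n\,\big(M^9\bar d+M^{15/2}n^{-1/2}+M^{-1}\big)\le Cn^{-\theta}\log n.$$
By (4), both functions are also bounded in every $L^r$. Separating edge intervals of width $n^{-\theta}$ gives the bound $Cn^{-\theta/2}\log n$ in Lebesgue $L^1$. Interpolation proves (i).

(ii) Let $x_i'=x_ie^{\delta_i/n}$, with the $\delta_i$ independent and uniform on $[-1,1]$. Integration by parts gives
$$\mathbb E_\delta[\delta_iv_i(x')]=\tfrac12\mathbb E_\delta\big[(1-\delta_i^2)\operatorname{Var}\xi_i\big].$$
Since $v(x')$ is bounded and ordered like $x'$, we have $\sum\delta_iv_i\le C\sup_t|\sum_{x_i'\ge t}\delta_i|$. Each index set here differs from a terminal segment in $O(M^3)$ places. By Doob's inequality, the supremum has mean $O(\sqrt n)$.

Splitting according to whether $1-\delta_i^2<n^{-1/4}$ now gives $\mathbb E_\delta\frac1n\sum d_i^2\le Cn^{-1/4}$. Hence some $x'$ has $\bar d\le Cn^{-1/8}$. ∎

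### 4.3. The limiting problem

A *solution* consists of a continuous nondecreasing function $v\ge0$ on $\Delta$ and a random triple $(x,Y,\Omega)$ with
$$x\sim\mu,\qquad Y\sim\nu,\qquad R(\Omega)=xY,\qquad\mathbb E[\Omega/A(\Omega)\mid x,Y]\ge0.$$
We further require that, for $w\notin\Lambda$,
$$Pg^0=g^1,\quad Pg^1=g^2,\qquad\text{where}\quad P=v+kx\mathcal D_\mu,\quad g^j(x,w)=\mathbb E\Big[\frac{\Omega^j}{A(\Omega)(w-Y)}\Bigm|x\Big]. \tag{5}$$

Solutions exist. Along any sequence of good configurations, pass to a subsequence on which the step functions $v$ converge almost everywhere and the laws of $(x_i,Y_i,\Omega_i)$, with $i$ uniform, converge weakly. The last bound in (3) excludes an interior jump of the limit $v$, since a jump would make $\mathcal D_nv$ unbounded. The $g^j$ converge weakly in $L^2$. Hence (4) and Lemma 2 give (5).

For any solution, define
$$\varphi(x,\omega)=\mathbb E\Big[\frac1{\omega-\Omega}\Bigm|x\Big],\qquad\mathcal E(z,w,\omega)=1-k\,\mathbb E\frac{K_\omega(\Omega)}{(z-x)(w-Y)},\qquad u_\pm(x)=v(x)+kxG_\mu(x\pm\mathrm i0).$$
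The functions $u_\pm$ are continuous, and $\operatorname{Im}u_+<0$ inside $\Delta$. At the endpoints they have common real values, written $u(x_\pm)$. By (1), these exceed $-\mathsf b$.

Given $(x,Y)$, the mean of $1/(\omega-\Omega)$ decreases in $\omega$ between the two roots. It is nonpositive at $\omega=-\mathsf b$, because $\Omega/A(\Omega)=xY/(\Omega+\mathsf b)$; if $xY=0$, then $\Omega=0$. It follows that $\mathbb E[K_\omega(\Omega)\mid x,Y]\ge0$ for $\omega>-\mathsf b$. It also follows, with locally uniform bounds, that
$$\begin{gathered}\varphi>0\ \text{ for }\omega>\omega_+(xy_+),\qquad\varphi<0\ \text{ for }-\mathsf b<\omega<\omega_+(xy_-),\\ \operatorname{Im}\varphi\,\operatorname{Im}\omega<0\ \text{ for }\omega\notin\mathbb R.\end{gathered} \tag{6}$$

#### 4.3.1. Regularity

**Lemma 3.** *For every solution, $u(x_+)>\omega_+(x_+y_+)$ and $u(x_-)<\omega_+(x_-y_-)$. The function $v$ extends holomorphically to a neighborhood of $\Delta$.*

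*Proof.* For bounded $f$, let $S_f(z)=\int f\,d\mu/(z-x)$. Plemelj's formulas give
$$Pf=u_\pm f-kxS_f(x\pm\mathrm i0). \tag{7}$$
Take $f=g[K_\omega]$, so that $\mathcal E=1-kS_f$. By (5), $(P-\omega)f=-x+(xw-R(\omega))g[1]$. Therefore
$$\mathcal E(x\pm\mathrm i0,w,\omega)=(\omega-u_\pm)\frac{g[K_\omega]}x+\Big(w-\frac{R(\omega)}x\Big)g[1]. \tag{8}$$
When $xw=R(\omega)$, the right side equals $(\omega-u_\pm)\varphi(x,\omega)$.

Map the slit plane conformally onto a disc. Then $S_f$ is the Riesz projection of a bounded function, so it lies in $H^2$. Hence $\mathcal E(\cdot,w,\omega)$ is the Poisson integral of the bounded function (8). Let $z$ tend to a boundary point $x_0\pm\mathrm i0$, with $zw=R(\omega)$ and with $w$ in a compact set disjoint from $\Lambda$. Then
$$\mathcal E=(\omega-u_\pm(x_0))\,\bar\varphi_z(\omega)+o(1), \tag{9}$$
where $\bar\varphi_z$ is an average of $\varphi(x,\cdot)$ over $x$ near $x_0$.

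*The endpoints.* For real $w>y_+$, $z\uparrow x_-$ and $\omega=\omega_+(zw)$, the definition gives $\mathcal E\ge1$. So (6) and (9) imply $u(x_-)<\omega_+(x_-w)$. Similarly, $u(x_+)>\omega_+(x_+w)$ for $w$ slightly below $y_-$.

Suppose that one of the asserted inequalities fails. Let $w$ approach the corresponding endpoint of $\Lambda$ from outside. For each root, $\omega_\pm(xw)-u_+(x)$ then has the same sign at both ends of $\Delta$. So its argument, taken modulo $\pi$, has a continuous branch $\theta_\pm(x,w)$ that vanishes at both ends.

The function $\mathcal E_w(\omega)=\mathcal E(R(\omega)/w,w,\omega)$ is bounded and holomorphic off the two cuts $\omega_\pm(w\Delta)$. At infinity,
$$\mathcal E_w(\omega)=1-\frac{kw}{\omega}\Big(G_\nu(w)+1_{p=2}\int\frac{x\,d\mu}{1-xw}\Big)+O(\omega^{-2}). \tag{10}$$
By (8), its multiplicative jumps are $e^{2\mathrm i\theta_\pm}$, with the cuts oriented by increasing $x$.

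Divide $\mathcal E_w$ by the exponential of the Cauchy integral that has these jumps. Since the phases are continuous and vanish at the ends, the quotient is locally in $H^2$. It has no jump, so it equals $1$. Comparison with (10) gives
$$kG_\nu(w)+k\,1_{p=2}\int\frac{x\,d\mu}{1-xw}=\frac1\pi\sum_\pm\int_\Delta\theta_\pm(x,w)\,\omega_\pm'(xw)\,dx .$$
Now $|\partial_w\theta_\pm|\le C/\rho(x)$, which is integrable. So $G_\nu'$ stays bounded at that endpoint of $\Lambda$, contrary to Assumption 3.

*Analyticity.* By the inequalities just proved and (6), $\bar\varphi_z$ is bounded away from zero on a small disc about each value $u_\pm(x_0)$. On this disc, $R(\omega)/z$ stays away from $\Lambda$.

By (9) and Rouché's theorem, $\mathcal E(z,R(\omega)/z,\omega)$ has exactly one zero $\omega=u(z)$ in the disc. This defines a holomorphic function on a ring around $\Delta$, with boundary values $u_\pm$. Then $u(z)-kzG_\mu(z)$ is continuous across $\Delta$, so it is a holomorphic extension of $v$. ∎

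#### 4.3.2. The linear problem

Choose an ellipse $W\supset[\omega_-(x_+y_+),-\mathsf b]$ whose closure misses $u_\pm(\Delta)$ and $\omega_+(\Delta\Lambda)$. Then choose thin ellipses $U_0\supset\Delta$ and $V\supset\Lambda$. By Lemma 3, we may arrange the following for $z\in U_0\setminus\Delta$, $w\in V$ and $\omega\in W$.

- We have $\omega_-(zw)\in W$ and $\omega_+(zw)\notin\overline W$.
- The function $u(z)-\omega_+(zw)$ is bounded away from $0$ and has winding number $-1$ around $\Delta$.
- The function $u(z)-\omega$ is bounded away from $0$ and has winding number $0$.

We may also arrange that
$$R(t)/x_+\notin\overline V\ \text{ for }t\ge u(x_+),\qquad R(t)/x_-\notin\overline V\ \text{ for }kx_-G_\mu(x_-)\le t\le u(x_-). \tag{11}$$

We use the standard Toeplitz calculus. Let the *symbol* $s$ be holomorphic on $U_0\setminus\Delta$ and continuous up to both sides of $\Delta$. Put
$$T_sf(x)=\frac1{2\pi\mathrm i}\oint\frac{s(z)f(z)}{z-x}\,dz,$$
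with a contour enclosing $\Delta$ and $x$. This operator is bounded on $\mathcal O(U)$ for $\Delta\subset U\Subset U_0$. Collapsing the contour shows that it is also bounded on $L^r(\Delta)$ for $1<r<\infty$.

The difference $T_sT_{s'}-T_{ss'}$ is *smoothing*, meaning that it maps each $L^r$ boundedly into each $\mathcal O(U)$. Moreover $T_{G_\mu}=\mathcal D_\mu$ has right inverse $T_{1/G_\mu}$, and its kernel consists of the constants.

Suppose $s$ is bounded away from zero, with winding number $m$. By homotopy, $T_s$ plus a smoothing operator is Fredholm of index $-m$ on all these spaces. Its kernel consists of holomorphic functions. The operator $P$ is Toeplitz modulo a smoothing operator, with symbol $u$.

For $w\in V$, define
$$\mathcal L_we=\big(Pe^0-e^1,\ \ Pe^1-e^2,\ \ e[R]-xw\,e[1],\ \ \mu(e[1])\big).$$

**Lemma 4.** *The operator $\mathcal L_w$ is invertible on $\mathcal O(U)$ and on $L^r$. Let $\chi(\cdot,w)=\mathcal L_w^{-1}(0,0,0,1)$. For $w\neq0$, the function*
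$$\Sigma_w(\omega)=\int\frac{\chi[K_\omega](x,w)}{R(\omega)-xw}\,d\mu(x)=\frac1\omega+O(\omega^{-2})$$
*has no finite zeros off the cuts $\omega_\pm(w\Delta)$. Near these cuts, with $z=R(\omega)/w$,*
$$kzw\,\Sigma_w(\omega)=(u(z)-\omega)\,\chi[K_\omega](z,w), \tag{12}$$
*and the last factor does not vanish.*

*Proof.* Eliminating $e^1$ and $e^2$ leaves the operator $B(P)-xwA(P)$, whose symbol has winding number $-1$. So $\mathcal L_w$ has index $0$.

Let $e\neq0$ annihilate the first three components, with $w\neq0$. Define $\Sigma$ using $e$ in place of $\chi$. Since $(P-\omega)e[K_\omega]=(xw-R(\omega))e[1]$, formula (7) gives (12). The function $\Sigma$ is holomorphic off the cuts and equals $\mu(e[1])/\omega+O(\omega^{-2})$ at infinity. It is not identically zero, since otherwise $e^1=\omega_\pm(xw)e^0$ for both roots.

By (12) and the argument principle, the zeros of $\Sigma$ off the cuts and the zeros of $e[K_\omega]$ on the cuts total exactly one. That zero is at infinity. So $\mu(e[1])\neq0$, and there are no other zeros.

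For $w=0$ the operator is $(P+\mathsf b)P$. If $Pf=\omega f$, then $kzS_f=(u-\omega)f$, and the same count applies to $S_f$. It shows that $P+\mathsf b$ is injective, and that nonzero elements of $\ker P$ have nonzero mean. ∎

For $w\in V\setminus\Lambda$ we have $\mathcal L_wg=(0,0,-x,G_\nu(w))$. Thus $g-G_\nu\chi$ is holomorphic in $w\in V$. Since $g$ vanishes at infinity, Cauchy's formula gives
$$g(x,w)=\int\frac{\chi(x,y)}{w-y}\,d\nu(y),\qquad\int\chi[1](x,y)\,d\nu(y)=1. \tag{13}$$
In particular, $\varphi(z,\omega)=\int\chi[K_\omega](z,y)\,d\nu(y)/(R(\omega)-zy)$ is holomorphic in $z$ across $\Delta$.

On the surface $zw=R(\omega)$ we now have two factorizations:
$$\mathcal E=(\omega-u(z))\,\varphi(z,\omega)\quad(z\in U_0\setminus\Delta),\qquad\mathcal E=(\omega-\tilde u(w))\,\Sigma_w(\omega)\quad(w\in V\setminus\Lambda,\ w\neq0). \tag{14}$$
The first is (8). The second holds because, by (12), $\mathcal E_w/\Sigma_w$ is entire and grows linearly. By (10), $\tilde u(w)-kwG_\nu(w)$ is holomorphic on $V$.

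Finally, replace $v$ by $v+\varepsilon\psi$ in the definition of $\chi$, and put
$$\mathcal A\psi=\partial_\varepsilon\Big|_{\varepsilon=0}\int\chi^\varepsilon[1](\cdot,y)\,d\nu(y)=-\int\big(\mathcal L_y^{-1}(\psi\chi^0,\psi\chi^1,0,0)\big)[1]\,d\nu(y).$$
To find its symbol, note the following purely algebraic fact. If $\hat ue^j-e^{j+1}=f^j$ for $j=0,1$, and $e[R]=xw\,e[1]$, then
$$(R(\hat u)-xw)\,e[1]=f[K_{\hat u}]. \tag{15}$$
Hence $\mathcal A$ has symbol $-\varphi(z,u(z))$. By (6) and Lemma 3, this symbol is bounded away from zero near $\Delta$ and has winding number $1$. After shrinking $U_0$, $\mathcal A$ is therefore Fredholm of index $-1$. Its range consists of functions of $\mu$-mean zero.

#### 4.3.3. Uniqueness and non-degeneracy

Fix an ellipse $V'$ with $\Lambda\subset V'\Subset V$ and $0\notin\partial V'$.

**Lemma 5.** *All solutions have the same function $v$, and $\mathcal A$ is injective.*

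*Proof. The curve.* Let $\mathcal S$ be the closure of $\{zw=R(\omega)\}$ in the product of three Riemann spheres. The function $\mathcal E-1$ is a sum of terms $q(\omega)h(z,w)/A(\omega)$, where $\deg q\le1$ and $h$ vanishes at $z=\infty$ and at $w=\infty$. On $\mathcal S$, such a term equals $q\,zwh/B$. Since $A$ and $B$ have no common root, $\mathcal E$ is holomorphic on $\mathcal S$ wherever $z\notin\Delta$ and $w\notin\Lambda$.

For $x\in\Delta$, (6) shows that all finite zeros of $\varphi(x,\cdot)$ outside $\omega_\pm(x\Lambda)$ lie in $W$. Choose an ellipse $U'\supset\Delta$ so thin that $\varphi\neq0$ whenever $z\in\overline{U'}$, $w\notin V'$ and $\omega\in\mathbb C\setminus W$.

Let $Z$ be the set of points of $\mathcal S$ with $w\notin V'$ at which one of the following holds:

- $z\notin U'$ and $\mathcal E=0$;
- $z\in\overline{U'}$, $\omega\in W$ and $\varphi=0$.

By (12) and (14), $Z$ is a compact analytic curve bounded by the two circles
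$$\Gamma_1=\{z\in\partial U',\ \omega=u(z)\},\qquad\Gamma_2=\{w\in\partial V',\ \omega=\tilde u(w)\}.$$
Near these circles it is a graph over $z$ and over $w$, respectively. Both boundary orientations are clockwise. Let $Z_0$ be the normalization of the irreducible component containing $\Gamma_1$.

*A function on the curve.* Suppose there is a second solution, marked by primes, with $\psi=v'-v\not\equiv0$. Choose the ellipses to suit both solutions, and put $\Theta=\mathcal E'$. By (14), $\Theta$ has the following properties on $Z$.

(a) Near $\Gamma_1$, $\Theta=-\varphi'(z,u(z))\,\psi(z)$.

(b) Where $z\in U'$ and $\omega\in W$, $\Theta/(\omega-u'(z))$ is holomorphic across $z\in\Delta$.

(c) Near $\Gamma_2$, $\Theta$ is $\Sigma'_w(\omega)$ times a holomorphic function of $w\in V$.

Suppose instead that $\mathcal A\psi=0$ with $\psi\not\equiv0$; then $\psi$ is holomorphic. Define $\mathcal E^\varepsilon$, $\varphi^\varepsilon$ and $\Sigma_w^\varepsilon$ from $\chi^\varepsilon$ by the same integrals as before. The computation of (8) gives
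$$\mathcal E^\varepsilon=(\omega-u-\varepsilon\psi)\varphi^\varepsilon+\Big(1-\int\chi^\varepsilon[1]\,d\nu\Big),$$
and the last bracket is $O(\varepsilon^2)$. Consequently $\partial_\varepsilon(\mathcal E^\varepsilon_w/\Sigma_w^\varepsilon)|_{\varepsilon=0}$ is entire in $\omega$. By the expansion (10), it is constant in $\omega$ and holomorphic in $w\in V$. So $\Theta=\partial_\varepsilon\mathcal E^\varepsilon|_{\varepsilon=0}$ satisfies (a)–(c), with the primes omitted.

*Counting zeros.* In either case $\Theta\not\equiv0$ on $Z_0$. After moving the ellipses slightly, it has no boundary zeros.

Let $\vartheta$ be a continuous cutoff, supported in $U'$ and equal to $1$ near $\Delta$. Where $z\in U'$ and $\omega\in W$, multiply $\Theta$ by $\exp(-\vartheta(z)\log(\omega-u'(z)))$. The logarithm is single-valued there. By (b), the resulting function $\tilde\Theta$ is continuous on $Z_0$. Locally it is a nonvanishing multiple of a holomorphic function. Its number of zeros is therefore minus the sum of its winding numbers on the boundary circles of $Z_0$.

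On $\Gamma_1$, the factor $\varphi'(z,u(z))$ has winding number $1$, by (6) and Lemma 3. The factor $\psi$ is holomorphic in $U'$. So $\tilde\Theta$ has winding number at least $1$ there.

For $\Gamma_2$, modify $\Sigma_w'$ by the same factor, obtaining $\tilde\Sigma_w$. By (12), it extends continuously and without zeros across the cut $\omega_-(w\Delta)$. Fix $x_0\in\Delta$ and put $\omega_0=\omega_+(x_0w)$. The function $(\omega-\omega_0)\tilde\Sigma_w(\omega)$ has no zeros on the disc bundle
$$\{w\in\partial V',\ \omega\notin\omega_+(w\Delta)\},$$
and it equals $1$ at $\omega=\infty$. So it has winding number zero along the section $\omega=\tilde u(w)$.

By (12) and (14),
$$\tilde u(w)-\omega_0=\frac{kx_0w\,\varphi(x_0,\omega_0)}{\chi[K_{\omega_0}](x_0,w)}.$$
On $\partial V'$, the factor $w$ has winding number at most $1$, and $\varphi$ has winding number $-1$ by (6). The denominator is holomorphic in $V$. So $\tilde u-\omega_0$ has winding number at most $0$. It follows that $\tilde\Sigma_w(\tilde u(w))$ has winding number at least $0$. By (c), the same holds for $\tilde\Theta$ on $\Gamma_2$.

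Whether or not $\Gamma_2$ belongs to $Z_0$, the number of zeros is at most $-1$. This is a contradiction. ∎

Since its index is $-1$, $\mathcal A$ is an isomorphism onto the functions of mean zero, in $\mathcal O(U)$ and in $L^r$.

From now on the contour in $w$ is $\partial V'$. Suppose that $\oint e[1]\,dw=0$, and put
$$f=\mathcal L_we+(\psi g^0,\psi g^1,0,0). \tag{16}$$
Apply $\mathcal L_w^{-1}$, take the component $[1]$, and integrate over the contour. By (13),
$$\mathcal A\psi=-\oint(\mathcal L_w^{-1}f)[1]\,\frac{dw}{2\pi\mathrm i}. \tag{17}$$
Consequently,
$$\|\psi\|_r+\|e\|_r\le C_r\|f\|_r,\qquad1<r<\infty. \tag{18}$$

### 4.4. Construction of the coefficients

Let $\mathfrak m$ and $\mathfrak n$ be mass-one functionals near $\mu$ and $\nu$, acting on $x$ and $y$ respectively. For a function $f(x;\mathfrak m)$, let $\nabla f(x)$ be its derivative in $\mathfrak m$ in the direction $h\mapsto h'(x)$. On vectors of the form $f_i=f(x_i;\mu_x)$, the operator $P_n$ acts as
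$$\mathbf P=v+kx\mathcal D_{\mathfrak m}+\frac{1-k}n\,x\partial_x+\frac1{n^2}\,x\nabla,\qquad\mathfrak m=\mu_x.$$
We seek formal series $v=\sum n^{-l}v_{(l)}(x;\mathfrak m,\mathfrak n)$ and $\chi=\sum n^{-l}\chi_{(l)}(x,y;\mathfrak m,\mathfrak n)$ such that
$$\mathbf P\chi^0=\chi^1,\qquad\mathbf P\chi^1=\chi^2,\qquad\chi[R]=xy\,\chi[1],\qquad\mathfrak m(\chi[1])=1,\qquad\mathfrak n(\chi[1])=1. \tag{19}$$
It suffices to impose the last equation modulo constants, since the fourth equation then fixes the constant.

At order zero and $(\mathfrak m,\mathfrak n)=(\mu,\nu)$, Section 4.3 supplies a solution. By Lemmas 4 and 5, the linearization in $(v,\chi)\in\mathcal O(U)\times\mathcal O(U\times V')^3$ is invertible for every small ellipse $U\supset\Delta$. The holomorphic implicit function theorem gives $(v_{(0)},\chi_{(0)})$, analytic in $\mathfrak m$, $\mathfrak n$ and the parameters.

At order $l$, we invert the linearization at $(v_{(0)},\chi_{(0)})$, with a source built from lower orders. To define the derivatives in this source, take ellipses $U_1\Supset U_2\Supset\cdots\supset\Delta$. At order $l$, use functions on $U_{2l+1}$ and functionals $\mathfrak m\in\mathcal O(U_{2l+2})^*$. The derivatives $\partial_x$ and $\nabla$ of that order are then defined on $U_{2l+3}$.

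This constructs all the coefficients as unique analytic germs. Uniqueness has two further consequences.

- If $k=1$, only even powers of $1/n$ occur.
- If $\mathfrak n=\delta_0$, then every $v_{(l)}$ vanishes. Indeed, $v=0$ gives $\chi(\cdot,0)=(1/A(0),0,0)$, which satisfies the last equation in (19).

### 4.5. The error estimate

**Lemma 6.** *Under Assumptions 1–3, for every $N$ and uniformly in $i$,*
$$v_i=\sum_{l<N}n^{-l}v_{(l)}(x_i;\mu_x,\mu_y)+O(n^{-N}).$$
*The same holds along any subsequence of dimensions on which the assumptions hold.*

*Proof.* Truncate the series in (19) at order $N$. Let $\tilde v_i$ be the value of $v$ at $(x_i;\mu_x,\mu_y)$, and let $\tilde g_i=\int\chi(x_i,y)\,d\mu_y(y)/(w-y)$. These quantities have bounded derivatives of every order in $x$. They are uniformly close to the limiting solution.

Put $\psi_i=v_i-\tilde v_i$ and $e_i=g_i-\tilde g_i$. By (4) and (19), for $j=0,1$,
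$$v_ie_i^j+kx_i(\mathcal D_ne^j)_i+\psi_i\tilde g_i^j-e_i^{j+1}=-\frac{x_i}n\partial_ie_i^j+O(n^{-N}), \tag{20}$$
$$e_i[R]=x_iw\,e_i[1],\qquad\sum_ie_i[1]=0,\qquad\oint e_i[1]\,dw=0. \tag{21}$$
Let $\varrho^j$ be the left side of (20) with $\mathcal D_{\mu_n}$ in place of $\mathcal D_n$. Apply (18), and absorb the $o(1)$ differences between the coefficients. For large $n$ this gives
$$\|\psi\|_r+\|e\|_r\le C_r\big(\|\varrho\|_r+\|\psi e\|_r\big). \tag{22}$$

We also need a pointwise bound near the edges. Suppose that
$$\hat ue_i^j+\psi_i\tilde g_i^j-e_i^{j+1}=q^j,\qquad j=0,1,$$
with $\hat u$ real, in one of the following two situations:

- $x_i$ is near $x_+$, and $\hat u$ is near $[u(x_+),C]$;
- $x_i$ is near $x_-$, and $\hat u$ is near $[kx_-G_\mu(x_-),u(x_-)]$.

Use (15), divide by $R(\hat u)-x_iw$, and integrate over $\partial V'$. By (11), the divisor has no zero in $\overline{V'}$. The coefficient of $\psi_i$ is $\varphi(x_i,\hat u)+o(1)$, which is bounded away from zero by (6). So (21) gives
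$$|\psi_i|\le C\oint(|q^0|+|q^1|)\,|dw|. \tag{23}$$

*Step 1: Good configurations.* Let $x$ be $\theta$-good. Lemmas 1 and 2 give $\|\varrho\|_3\le Cn^{-\theta/7}$.

Let $E$ be the union of the two edge intervals of a small fixed width $s$. By the compactness argument after (5) and by Lemma 5, the step functions $v$ converge to the limiting solution. By monotonicity, $\psi\to0$ uniformly off $E$.

On $E$, apply (23) with $\hat u=v_i+kx_iH\rho_n$ and $q^j=\varrho^j+kx_iH(\rho_ne^j)$. Monotonicity and $v_i\ge0$ put $\hat u$ in the required ranges. Splitting the Hilbert integral at distance $2s$ from the edges gives
$$\|1_EH(\rho_ne)\|_3\le C(s^{1/2}+s^{1/3})\|e\|_3.$$
Since $e$ is bounded, $\|\psi e\|_3\le C\|\varrho\|_3+(Cs^{1/3}+o(1))\|e\|_3$. For small $s$, (22) therefore yields
$$\|\psi\|_3+\|e\|_3\le Cn^{-\theta/7}. \tag{24}$$

*Step 2: All configurations, in the bulk.* Take $\theta=1/100$ and any $x\in\mathcal R(Cn^\theta)$. Choose a block $\mathcal B$ of $\lceil n^{1-\theta/14}\rceil$ consecutive indices. Multiply the coordinates in $\mathcal B$ by $\exp(\pm n^{\theta-1})$, and then pass to a good $x'$ by Lemma 2(ii).

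Convexity gives $\sum_i(v_i(x')-v_i(x))\log(x_i'/x_i)\ge0$. Hence
$$\pm\sum_{i\in\mathcal B}\big(v_i(x)-v_i(x')\big)\le Cn^{1-\theta}.$$
Using both signs and (24) at $x'$, we find that the average of $\psi(x)$ over $\mathcal B$ is $O(n^{-\theta/14})$.

The vector $v$ is monotone, and $\tilde v$ varies by $O(n^{-\theta/21})$ over a block. Put $\varepsilon_1=\theta/21$. Then $\psi_i\le Cn^{-\varepsilon_1}$ except possibly for the top $n^{1-\varepsilon_1}$ indices. Likewise, $\psi_i\ge-Cn^{-\varepsilon_1}$ except possibly for the bottom $n^{1-\varepsilon_1}$ indices.

*Step 3: Concentration.* Let $h=n^{-2/3}$ and $\varepsilon\le1/3$. Suppose that $|\psi_i|\le Cn^{-\varepsilon}$ while $x_i$ is multiplied by $e^t$, $|t|\le h$. Integrating $v_i$ in $t$ gives
$$\mathbb E\exp\big(\pm nh(\xi_i-\tilde v_i)\big)\le\exp(Cnh\,n^{-\varepsilon}).$$
Hence every moment norm of $\xi_i-\mathbb E\xi_i$ is $O(n^{-\varepsilon})$.

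By Step 2, this applies with $\varepsilon=\varepsilon_1$ to all but $O(n^{1-\varepsilon_1})$ indices. So $\bar d\le Cn^{-\varepsilon_1}$. Put $\theta_2=\varepsilon_1/10$ and $\varepsilon_2=\theta_2/7$. Then every $x\in\mathcal R(Cn^{\theta_2})$ is $\theta_2$-good, and (24) gives $\|e\|_3\le Cn^{-\varepsilon_2}$.

*Step 4: The extreme coordinates.* Let $x\in\mathcal R(M)$ with $M=Cn^{\theta_2}$. Move $x_n$ to a point $z\in x_+^n+C_1Mn^{-2/3}[1,2]$, with $C_1$ large. This increases $v_n$. Since $\int\operatorname{Var}\xi_n\,dz\le C/n$, we can choose $z$ so that $d_n\le Cn^{-1/6}$.

For $j<n$ and $t\in J_j$ we have $z-x_j\ge x_+^n-t$. Hence
$$\frac1n\sum_{j<n}\frac{|e_j|}{z-x_j}\le C\|e\|_3,\qquad\frac1n\sum_{j<n}\frac1{z-x_j}\to G_\mu(x_+).$$
Apply (23) to equation (20) at $i=n$, with $\hat u=v_n+\frac{kz}n\sum_{j<n}(z-x_j)^{-1}$. Step 2 puts $\hat u$ in the required range. We obtain $|\psi_n|\le Cn^{-\varepsilon_2}$ at the moved configuration.

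By monotonicity, this supplies the upper bound that Step 2 left open at the original configuration. Moving $x_1$ downwards supplies the lower bound in the same way. Thus
$$\max_i|\psi_i|\le Cn^{-\varepsilon_2}\qquad\text{on }\mathcal R(Cn^{\theta_2}).$$

Step 3 now applies to every index. For $j=0,1$, the derivative $(x_l\partial_l)^mg_i^j$ is $n^m$ times the joint cumulant of the observable defining $g_i^j$ with $m$ copies of $\xi_l$. By (3), and by (21) for the component $e^2$,
$$|(x_l\partial_l)^me_i|\le C_m\,n^{m(1-\varepsilon_2)}\qquad\text{for all }i,l,m.$$

*Step 5: Iteration.* Let $\kappa=\varepsilon_2/8$, which exceeds $\kappa_0$. For $M=Cn^\kappa$, let $\epsilon(M)$ be the supremum of $|e_i|+|\psi_i|$ over $i$, $w$ and $x\in\mathcal R(M)$.

Apply the Landau–Kolmogorov inequality in $\log x_l$, on an interval of length $n^{\varepsilon_2-1}$. On $\mathcal R(M)$ it gives
$$n^{-1}|\partial_le_i|\le C_m\,n^{-\varepsilon_2}\,\epsilon(C'M)^{1-1/m}.$$
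Since $e_l(x)=e_i(s_{il}x)$, moving the two coordinates one after the other gives the same bound for $Q_i(e)$, with a larger $C'$. Lemma 1, (20) and (22) now give
$$\|\psi\|_r+\|e\|_r\le Cn^{-\kappa}(\log n)\,\epsilon(C'M)^{1-1/m}+Cn^{-N}.$$

Step functions satisfy $\|f\|_\infty\le Cn^{1/r}\|f\|_r$. Take $r=4/\kappa$ and $m\ge4N/\kappa$. Treating the case $\epsilon(C'M)\le n^{-N}$ separately, we obtain
$$\epsilon(M)\le Cn^{-\kappa/4}\,\epsilon(C'M)+Cn^{1-N}.$$
Since $\epsilon$ is bounded, finitely many iterations give $\epsilon(n^\kappa)=O(n^{1-N})$. As $N$ is arbitrary, the lemma follows. ∎

### 4.6. Proof of Theorem 1

Let $\mathfrak n_t$ denote $\mathfrak n$ dilated by $t$. For every $t\in[0,1]$, the pair $(x,ty)$ satisfies Assumptions 1–3 with limit $(\mu,\nu_t)$. So Section 4.4 provides germs at each of these points.

Fix $t_0$ and $N$. With the germs at $t_0$, Lemma 6 holds uniformly for $t$ in some neighborhood of $t_0$. Otherwise, there would be $t_j\to t_0$ and $n_j\to\infty$ along which it fails, although the assumptions hold along this subsequence.

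Letting $n\to\infty$ shows that the order-zero germ at $t_0$ passes through the limiting solution for $(\mu,\nu_t)$ whenever $t$ is near $t_0$. By the uniqueness in Section 4.4, the germs therefore continue one another along $[0,1]$. By compactness, Lemma 6 holds uniformly on this interval.

Define
$$F_l(\mathfrak m,\mathfrak n)=\int_0^1\mathfrak m\big(v_{(l)}(\cdot\,;\mathfrak m,\mathfrak n_t)\big)\,\frac{dt}t. \tag{25}$$
The integrand is regular at $t=0$, because $v_{(l)}(\cdot\,;\mathfrak m,\delta_0)=0$. So $F_l$ is analytic at $(\mu,\nu)$.

Since $I_n(x,ty)=I_n(tx,y)$, we have
$$t\,\partial_t\log I_n(x,ty)=n\sum_iv_i(x,ty).$$
Integrate this over $t\in[n^{-N},1]$, using Lemma 6 with $N+1$ terms. The range $t<n^{-N}$ contributes $O(n^{2-N})$ by (3). This proves Theorem 1. ∎

### 4.7. Proofs of Theorem 2 and the corollaries

*Theorem 2.* By (3) and the symmetry between $x$ and $y$, every first partial derivative of $\log I_n$ is $O(n)$. So $n^{-2}\log I_n$ is Lipschitz in $(\mu_x,\mu_y)$ for the $1$-Wasserstein distance, uniformly in $n$.

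Finitely supported measures satisfy the edge condition of Assumption 3, and they are dense. Any $\mu$ can be approximated by a measure $\mu'$ with density $h(t)\sqrt{t(x_+-t)}$, where $h$ is positive and Lipschitz. Since $\int t^{-1}d\mu'<\infty$, a sufficiently small translate of $\mu'$ to the right satisfies (1).

Theorem 1 gives convergence for these approximating pairs. The uniform Lipschitz bound extends it to all pairs. ∎

*Corollary 1.* The first assertion is Theorem 1. In the dual norms, $\mu_x-\mu_n=O(n^{\kappa_0-1})$ and $\mu_{y'}-\mu_y=O(1/n)$. Expand the difference of the two logarithms about $(\mu_n,\mu_y)$, absorbing the dilation $k^{2-p}$ into $y$. Up to $O(n^{2\kappa_0-1})$, the only term that depends on $x$ is
$$n^2\,D_{\mathfrak m}D_{\mathfrak n}F_0\,[\mu_x-\mu_n,\ \mu_{y'}-\mu_y].$$
This has the stated form. ∎

*Corollary 2.* The null Jacobi ensemble satisfies the large deviation principle with the stated rate function, without the term $F$; see [HP06], whose proof does not depend on the exponent $2k$. By Theorem 2 and the Lipschitz bound, $n^{-2}\log L-F(\mu_x,\nu')$ converges to a constant, uniformly in $x\in[0,1]^n$. Varadhan's lemma completes the proof. ∎
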